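\documentclass[pre,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\title{The sluggish random walk beyond the scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional sluggish random walk, whose hopping probabilities decay as $|k|^{-\alpha}$, directly on the lattice. For every $\alpha>0$ we prove formulas for the position distribution whose relative error tends to zero uniformly over all sites accessible at time $t$, from the origin to the front $|k|=t$. We do the same for the survival probability and the distribution of the maximum. The known scaling forms describe only part of this range. For $\alpha=1$ the continuum position distribution first fails at $|k|$ of order $t^{3/7}$, and an explicit large deviation form takes over at $|k|$ of order $t^{1/2}$. Along the tail, the ratio between the distributions of the maximum and of the position falls from $2$ to $1$. Finally, for $\alpha=1$ we obtain the position distribution and the survival probability exactly at all times, as series over zeros of Bessel functions.
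\end{abstract}
\maketitle

\section{Introduction}

A particle in a rugged landscape spends most of its time waiting in deep minima. Trap models reduce this picture to a random walk with site-dependent waiting times \cite{Bouchaud}. Usually the depths are random, but an ordered landscape can also give subdiffusion. Zodage, Allen, Evans and Majumdar \cite{ZAEM} introduced such a model, the sluggish random walk, in which the probability of hopping from site $k$ to either neighbour is $1/(|k|+2)$. From a continuum approximation they found that distances grow as $t^{1/3}$, and they obtained scaling forms for the position, the survival probability and the maximum. They also expressed the lattice generating function of the survival probability through Bessel functions, leaving its inversion open.

Subsequent work has developed the continuum description, a diffusion with coefficient $|x|^{-\alpha}$ that had appeared earlier in \cite{FL}. For general $\alpha$ its survival probability and arcsine laws were found in \cite{DM}. The effect of resetting was studied in \cite{BM,FBR,Frimpong}, and \cite{Frimpong} also gives the law of the maximum for general $\alpha$, together with its tails. Convergence of birth-and-death chains to diffusions is classical \cite{Stone}, as is the asymptotic theory of their return probabilities \cite{Kasahara}.

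These results do not determine the probabilities of rare displacements on the lattice, where the far tails of a walk can differ greatly from those of its diffusion limit \cite{BB}. Logarithmic asymptotics are known for birth-and-death processes with power-law rates \cite{VLSY}. Estimates with the correct prefactor over a wide range of sites are known for Bessel-like walks \cite{Alexander} and for combs \cite{BZ}. We know of no such result for the sluggish walk.

Here we determine the three observables of \cite{ZAEM} at every site, prefactors included, for all $\alpha>0$. Inside the scaling region this gives local proofs of the known forms. The formulas outside that region, the point at which the scaling form fails, and the exact finite-time series are new. We combine three established tools: the discrete WKB method \cite{GS}, the product formula for passage times of birth-and-death chains \cite{KM}, and exponential tilting \cite{Daniels}. The product formula controls the generating functions in the complex plane, so that WKB estimates are needed only on the real axis, where they can be made uniform.

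\section{Model definition and generating functions}\label{sec:def}

At each time step a walker at $k\in\mathbb Z$ hops to each neighbour with probability $1/m_k$, where $m_k=m(|k|)$, and otherwise stays put. The function $m:[0,\infty)\to[2,\infty)$ is continuous, non-decreasing and $C^2$ on $[1,\infty)$. For some $\alpha>0$ it satisfies
\begin{equation}
m(x)/x^\alpha\to1,\qquad m'(x)=O(x^{\alpha-1}),\qquad m''(x)=O(x^{\alpha-2})\qquad(x\to\infty).
\end{equation}
This includes $m=x^\alpha+2$ \cite{DM} and, for $\alpha\ge1$, $m=(x+2)^\alpha$ \cite{ZAEM}. We put $\mu=1/(\alpha+2)$.

For a walker started at $0$, let $P(k,t)$ be the position distribution and $M(t)$ the maximum up to time $t$. By symmetry we take $k\ge0$. Let $T_j$ be the first time at which the walker is at $j$. The survival probability is $Q(k,t)=\Prob_k[T_0>t]$, where the subscript gives the starting site. The symbol $\sim$ means that the ratio tends to $1$ along \emph{every} sequence in the stated range, so it expresses uniform convergence. The symbol $\asymp$ means that the ratio is bounded above and below by positive constants.

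The transition operator $W=1+m^{-1}\Delta$, with $\Delta$ the lattice Laplacian, is self-adjoint in $\ell^2(m)$. Since $m_k\to\infty$, the operator $1-W$ is compact. The spectrum of $W$ therefore consists of eigenvalues accumulating only at $1$, and only a finite number $n_0$ of them are negative. Moreover, for $f\neq0$,
\[
\langle f,(1+W)f\rangle=\sum_j(f_j+f_{j+1})^2+2\sum_j(m_j-2)f_j^2>0 ,
\]
so the spectrum lies in $[-1+\delta,1]$ for some $\delta>0$. By the min--max principle, the bounds $n_0$ and $\delta$ also apply to the walk killed outside any interval.

For $s>0$ we write $\lambda=1/(1+s)$ and $\hat a(s)=\sum_{t\ge0}\lambda^{t+1}a(t)$. The symmetric kernel $p_t(j,k)=W^t(j,k)/m_k$ has as its transform the Green function $g_s=(sm-\Delta)^{-1}$. Thus
\begin{equation}\label{gf}
\hat P(k,s)=m_k\,g_s(0,k),\qquad \E_j\lambda^{T_k}=\frac{g_s(j,k)}{g_s(k,k)} .
\end{equation}
Let $\psi_k=\E_k\lambda^{T_0}$ and $r_k^\pm=\E_{k\pm1}\lambda^{T_k}$. Conditioning on the first step gives
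\begin{equation}\label{cf}
\frac1{g_s(k,k)}=2+sm_k-r_k^+-r_k^-,\qquad r_k^\pm=\frac1{2+sm_{k\pm1}-r^\pm_{k\pm1}} .
\end{equation}

We also need the exit time $U$ from $(-k,k)$, for $k\ge1$. We have $\E_0\lambda^U=1/u_k$, where $u$ is the even solution of $\Delta u=smu$ with $u_0=1$. As a function of $s$, $u_k$ is a polynomial of degree $k$, equal to $1$ at $s=0$. Its zeros are $s=x_i-1$, where $x_1,\dots,x_k$ are the even eigenvalues of $W$ killed at $\pm k$. This gives the product formula \cite{KM}, and the strong Markov property gives the second identity below:
\begin{equation}\label{prod}
\E_0\lambda^U=\prod_{i=1}^k\frac{\lambda(1-x_i)}{1-\lambda x_i},\qquad
g_s(0,k)=\E_0\lambda^U\;\frac{g_s(k,k)+g_s(-k,k)}2 .
\end{equation}

\section{Summary of key results}\label{sec:sum}

For $s>0$ define
\begin{equation}
\cosh\theta(x)=1+\frac{s\,m(x)}2,\qquad \tau(x)=\tanh\frac{\theta(x)}2=\sqrt{\frac{sm(x)}{4+sm(x)}},\qquad \Theta(k)=\int_0^k\theta(x)\,dx ,
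\end{equation}
and write $\theta_k=\theta(k)$, $\tau_k=\tau(k)$. For $1\le k<t$ let
\begin{equation}\label{I}
I(k,t)=\max_{s>0}\,[\Theta(k)-t\ln(1+s)] .
\end{equation}
In the results below, $s$ is the unique maximiser. It and the associated variance $V$ are given by
\begin{equation}\label{saddle}
t=\Big(1+\frac1s\Big)\int_0^k\tau\,dx,\qquad V=\frac{1+s}{s^2}\int_0^k\tau\,\frac{2+s(m-2)}{4+sm}\,dx .
\end{equation}
All limits are taken as $t\to\infty$. We call the range $k/t^\mu\to\infty$, $k<t$, the \emph{tail}.

\begin{description}
\item[Position distribution] For all $k=o(t)$,
\begin{equation}\label{main1}
P(k,t)\sim c\,m_k\,t^{\mu-1}\,\Omega(sm_k)\,e^{-I(k,t)},\qquad c=\frac{\mu^{1-2\mu}}{2\Gamma(1-\mu)},
\end{equation}
with $\Omega e^{-I}=1$ at $k=0$. Here
\begin{gather}
\Omega(w)=\frac{\mu^{\mu-1/2}\,a(w)^{1-\mu}\,w^{\mu/2}}{b(w)^{1/2}\,[w(4+w)]^{1/4}},\\
a(w)=\int_0^1\sqrt{\frac{wy^\alpha}{4+wy^\alpha}}\,dy,\qquad
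b(w)=\int_0^1\sqrt{\frac{wy^\alpha}{4+wy^\alpha}}\;\frac{2+wy^\alpha}{4+wy^\alpha}\,dy .\nonumber
\end{gather}
In the whole tail, up to $k=t-1$,
\begin{equation}\label{main2}
P(k,t)\sim S(t-k)\,\frac{m_k(1+s)A(s)}{\sqrt{2\pi V\sinh\theta_k}}\;e^{-I(k,t)},\qquad S(j)=\frac{\sqrt{2\pi j}\,j^je^{-j}}{j!} .
\end{equation}
The amplitude $A(s)=\lim_{n\to\infty}g_s(0,n)e^{\Theta(n)}\sqrt{\sinh\theta_n}$ depends on $s$ alone, and is given in closed form for $m=x+2$ in \eqref{Aexact}. Since $P(t,t)=\prod_{j=0}^{t-1}m_j^{-1}$, these formulas cover every site.

\item[Range of the scaling form] Let $P_{\rm sc}=c\,k^\alpha t^{\mu-1}e^{-\mu^2k^{\alpha+2}/t}$ be the continuum result \cite{ZAEM,FL}. For $m=x^\alpha+2$, $k\to\infty$ and $k=o(t^{1/(1+\alpha)})$,
\begin{equation}\label{break}
\ln\frac{P}{P_{\rm sc}}=(1+o(1))\frac{\mu^3k^{4+3\alpha}}{12(2+3\alpha)t^3}-\mathbf 1_{\alpha<1}(1+o(1))\frac{2\mu k^2}{(2-\alpha)t}+o(1).
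\end{equation}
The scaling form thus first fails at $k\asymp t^\zeta$, where $\zeta=\min\{1/2,\,3/(4+3\alpha)\}$. For $\alpha=1$ the correction is $k^7/(1620\,t^3)$ and $\zeta=3/7$. For $\alpha=1$ and $k\asymp t^{1/2}$, define $\vartheta>0$ by $k^2/t=2(\cosh\vartheta-1)^2/(\sinh\vartheta-\vartheta)$. Then
\begin{equation}\label{ld}
P(k,t)\sim \frac{c\,k}{t^{2/3}}\,\Omega(2\cosh\vartheta-2)\exp\Big[-k\Big(\vartheta\coth^2\frac\vartheta2-2\coth\frac\vartheta2\Big)-\vartheta-\sinh\vartheta\Big].
\end{equation}

\item[Survival probability] With $\gamma$ the lower incomplete gamma function,
\begin{equation}\label{Qres}
Q(k,t)\sim\frac{\gamma(\mu,\mu^2k^{\alpha+2}/t)}{\Gamma(\mu)}\quad\text{for all }k\ge1,\qquad
1-Q(k,t)\sim\frac{P(k,t)}{m_k\,s\,g_s(0,0)}\quad\text{in the tail.}
\end{equation}

\item[Distribution of maximum] If $k/t^\mu\to z\in[0,\infty)$, then $t^\mu\,\Prob[M(t)=k]\to\mathcal G(z)>0$, where $\mathcal G$ is the continuum scaling function \eqref{Gmax}. In the tail,
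\begin{equation}\label{Mres}
\Prob[M(t)=k]\sim(1+e^{-\theta_k})\,P(k,t),\qquad \Prob[M(t)\ge k]\sim\coth(\theta_k/2)\,P(k,t).
\end{equation}

\item[Exact solution] For $m=x+2$, equations \eqref{Pexact} and \eqref{Qexact} give $P(k,t)$ and $Q(k,t)$ exactly for all $k$ and $t$.
\end{description}

\section{Asymptotics of the Green function}\label{sec:green}

In this section $s>0$ is a free parameter, and no constant depends on $s$ or $k$.

\emph{Far from the origin.} The small parameter is $\eta=1/(k\tau_k)$, which is at least $1/k$. Put $\varphi(x)=e^{-\Theta(x)}/\sqrt{\sinh\theta(x)}$. We show that, for $\eta$ small enough,
\begin{equation}\label{wkb}
g_s(0,k)=A(s)\,\varphi_k\,[1+O(\eta)] .
\end{equation}
Let $\chi=-\frac12\ln\sinh\theta$. Differentiation gives $\theta'=\tau m'/m$ and $\chi'=-(1+\tau^2)m'/(4m)$. Hence $\theta',\chi'=O(1/x)$ and $\theta'',\chi''=O(1/x^2)$, and Taylor's theorem gives
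\[
\varphi_{j\pm1}/\varphi_j=e^{\mp\theta_j}\big[1-\tfrac12\theta'_j\pm\chi'_j+O(j^{-2})\big].
\]
The first-order terms cancel in the sum of these two ratios, because $2\chi'\sinh\theta=-\theta'\cosh\theta$. Therefore
\[
\varphi_{j+1}+\varphi_{j-1}=(2+sm_j+\epsilon_j)\varphi_j,\qquad \epsilon_j=O(j^{-2}\cosh\theta_j).
\]
Consider the equation
\begin{equation}\label{volterra}
y_i=1-\sum_{j>i}\mathcal K_{ij}\epsilon_jy_j\quad(i\ge k),\qquad \mathcal K_{ij}=\varphi_j^2\sum_{n=i}^{j-1}\frac1{\varphi_n\varphi_{n+1}} .
\end{equation}
For large $n$ we have $\sinh\theta_{n+1}\le4\sinh\theta_n$ and $\Theta(n+1)-\Theta(n)\ge\theta_n$. These imply $1/(\varphi_n\varphi_{n+1})\le e^{2\Theta(n+1)}-e^{2\Theta(n)}$, and so $\mathcal K_{ij}\le1/\sinh\theta_j$. The linear operator in \eqref{volterra} thus has norm at most $C\coth\theta_k\sum_{j>k}j^{-2}\le C\eta$ on bounded sequences. For small $\eta$ there is a solution with $y_i=1+O(\eta)$, and $y_i\to1$ as $i\to\infty$. Taking differences in \eqref{volterra} gives
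\[
\varphi_i\varphi_{i+1}(y_{i+1}-y_i)-\varphi_{i-1}\varphi_i(y_i-y_{i-1})=-\epsilon_i\varphi_i^2y_i ,
\]
which says that $f=\varphi y$ solves $\Delta f=smf$. Two solutions that tend to zero have vanishing Wronskian, so $g_s(0,\cdot)$ is proportional to $f$. This proves \eqref{wkb}. The limit defining $A$ is locally uniform in $s$, so $A$ is continuous and positive.

Next we show that, as $\eta\to0$,
\begin{equation}\label{diag}
g_s(k,k)\sim\frac1{2\sinh\theta_k},\qquad 1-r^-_{k+1}\sim1-e^{-\theta_k},\qquad \frac{g_s(-k,k)}{g_s(k,k)}\to0 .
\end{equation}
Take $n=\lceil\sqrt{k/\tau_k}\,\rceil$, so that $n\tau_k\to\infty$ and $n/k\to0$. For $|j-k|\le n+1$ the values $\theta_j$ lie between bounds $\theta_\pm=\theta_k+o(\tau_k)$. The continued fraction \eqref{cf} is monotone in its entries and in its terminal value, which lies in $[0,1]$. Iterating it $n$ times shows that each $r\in\{r_k^+,r_k^-,r_{k+1}^-\}$ obeys
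\[
\frac{\sinh n\theta_+}{\sinh(n+1)\theta_+}\le r\le\frac{\cosh(n-\frac12)\theta_-}{\cosh(n+\frac12)\theta_-} .
\]
Both bounds equal $e^{-\theta_k}+o(\tau_k)$. Since $\tau_k\le1-e^{-\theta_k}\le\sinh\theta_k$, the first two claims follow. The same comparison and the monotonicity of $m$ give $r_j^+\le e^{-\theta_{j+1}}$ for $j\ge0$. Hence the last ratio in \eqref{diag} is at most $\psi_k\le e^{-\Theta(k)}\le e^{-1/(C\eta)}$.

\emph{The continuum limit.} Let $s\to0$ and put $\ell=s^{-\mu}$. Any solution of $\Delta f=smf$ on the positive integers satisfies
\begin{equation}\label{sum}
f_k=f_0+k(f_1-f_0)+s\sum_{j=1}^{k-1}(k-j)m_jf_j .
\end{equation}
The sequence $\psi_k$ is convex and decreasing, with values in $[0,1]$. Taking $k=\lceil\ell\rceil$ in \eqref{sum} gives $1-\psi_1\le C/\ell$, so the interpolations of $x\mapsto\psi_{\lfloor x\ell\rfloor}$ are uniformly Lipschitz. By \eqref{sum}, any subsequential limit is a bounded solution of $\Psi''=x^\alpha\Psi$ with $\Psi(0)=1$, and $\ell(1-\psi_1)$ tends to $\kappa=-\Psi'(0)$. There is only one such solution:
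\begin{equation}
\Psi(x)=\frac{2\mu^\mu}{\Gamma(\mu)}\sqrt x\,K_\mu\big(2\mu x^{1/(2\mu)}\big),\qquad \kappa=\frac{\mu^{2\mu-1}\Gamma(1-\mu)}{\Gamma(\mu)} .
\end{equation}
Using \eqref{cf} and \eqref{sum} once more, and noting that $1/(2\kappa)=c\,\Gamma(\mu)$, we obtain
\begin{equation}\label{cont}
\psi_k\to\Psi(x)\ \text{ if }k/\ell\to x,\qquad 1-\psi_k\sim\frac{\kappa k}\ell\ \text{ if }1\le k=o(\ell),\qquad g_s(0,0)\sim c\,\Gamma(\mu)\,\ell .
\end{equation}
Monotonicity of $m$ gives $r_k^+\le\psi_1$ for $k\ge0$. Thus, for all $k$ and all $s\le1$,
\begin{equation}\label{gbound}
g_s(k,k)\le1/(1-\psi_1)\le C\ell .
\end{equation}

\emph{The amplitude.} In \eqref{wkb} put $k=\lfloor X\ell\rfloor$ with $X$ large and fixed, and let $s\to0$. Then $\Theta(k)\to2\mu X^{1/(2\mu)}$, $\sinh\theta_k\sim X^{\alpha/2}/\ell$ and $\eta\to2X^{-1/(2\mu)}$. Now let $X\to\infty$ and use $K_\mu(y)\sim\sqrt{\pi/2y}\,e^{-y}$. This gives the first of the relations
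\begin{equation}\label{Alim}
A(s)\sim c\sqrt\pi\,\mu^{\mu-1/2}s^{-\mu/2}\quad(s\to0),\qquad A(s)\sim \mathrm{const}\times s^{-1/2}\quad(s\to\infty).
\end{equation}
For the second, fix a large $k$ and let $s\to\infty$. Then $g_s(0,k)\sim\prod_{j=0}^k(sm_j)^{-1}$ and $\varphi_k$ is asymptotic to a multiple of $s^{-k-1/2}$. The error in \eqref{wkb} is $O(1/k)$, and we let $k\to\infty$. By \eqref{Alim} and continuity, $\ln A$ is a uniformly continuous function of $\ln s$.

\section{Position distribution in the scaling region}\label{sec:bulk}

Suppose that $k/t^\mu\to z\in[0,\infty)$. We use the continuity theorem \cite{Feller}: if the Laplace transforms of measures on $[0,\infty)$ converge for every argument $q>0$, then the measures converge vaguely to the measure with the limiting transform.

By \eqref{cont} with $s\sim q/t$, the transform of the function $v\mapsto t^{1-\mu}p_{\lfloor vt\rfloor}(0,k)$ tends to
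\[
c\,\Gamma(\mu)\,q^{-\mu}\,\Psi(zq^\mu)=c\int_0^\infty e^{-qv}\,v^{\mu-1}e^{-\mu^2z^{\alpha+2}/v}\,dv .
\]
To obtain pointwise convergence, expand in orthonormal eigenfunctions $f_n$ of $W$, with eigenvalues $x_n$:
\begin{equation}\label{spectral}
p_t(j,k)=\sum_nx_n^tf_n(j)f_n(k),\qquad g_s(j,k)=\sum_n\frac{f_n(j)f_n(k)}{s+1-x_n} .
\end{equation}
On $[-1+\delta,1]$ we have $|x|^t(1-x)^i\le Ct^{-1-i}/(t^{-1}+1-x)$ for $i=0,1$. The Cauchy--Schwarz inequality and \eqref{gbound} at $s=1/t$ then give, for all $j$ and $k$,
\begin{equation}\label{hk}
p_t(j,k)\le Ct^{\mu-1},\qquad|p_{t+1}(j,k)-p_t(j,k)|\le Ct^{\mu-2}.
\end{equation}
The rescaled functions are therefore asymptotically equicontinuous near $v=1$, and they converge there pointwise:
\begin{equation}\label{bulk}
P(k,t)\sim c\,m_k\,t^{\mu-1}e^{-\mu^2k^{\alpha+2}/t}\qquad(k=O(t^\mu)).
\end{equation}
The factor $m_k$, in place of $k^\alpha$, resolves the cusp of the scaling function at the origin.

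It remains to check that \eqref{main1} reduces to \eqref{bulk}. For any $k=o(t)$, equation \eqref{saddle} gives $s\le k/(t-k)\to0$. Using $\tau\le\sqrt{sm}$ in \eqref{saddle} then gives
\begin{equation}\label{sbound}
s\le Ck^{\alpha+2}/t^2 .
\end{equation}
Here this means $s=O(1/t)$ and $sm_k\to0$. As $w\to0$ we have $a\sim\mu\sqrt w$ and $b\sim a/2$, so $\Omega\to1$. Uniformly for $s=O(1/t)$, the bracket in \eqref{I} equals $2\mu\sqrt s\,k^{1+\alpha/2}-ts+o(1)$. Its maximum is thus $\mu^2k^{\alpha+2}/t+o(1)$, as required.

\section{Position distribution in the tail}\label{sec:tail}

\emph{The saddle point.} Put $\beta=\ln(1+s)$, and write $\Lambda(\beta)$ for $\Theta(k)$ as a function of $\beta$. Since $\partial_s\theta=\tau/s$, the two expressions in \eqref{saddle} are $\Lambda'$ and $-\Lambda''$. So $\Lambda'$ decreases strictly from $\infty$ to $k$, and the maximiser in \eqref{I} is unique. The fraction in the integrand of $V$ lies in $[\frac12,1]$ wherever $m\ge4$. Hence, for large $k$,
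\begin{equation}\label{orders}
t\asymp\frac{1+s}{s\,\eta},\qquad V\asymp\frac{1+s}{s^2\eta}\asymp\frac ts\ge\frac ks\ge t-k .
\end{equation}
In the tail, $\eta\to0$. Otherwise $k\tau_k$ would be bounded along a subsequence, giving $s\to0$ and $\tau_k^2\asymp sk^\alpha$. Then \eqref{orders} would give $t\asymp\eta k^{\alpha+2}$, contradicting $k/t^\mu\to\infty$.

\emph{An inversion rule.} Call a positive function $B(s)$, possibly depending on $k$, \emph{regular} if $B(s')/B(s)\to1$ uniformly in $k$ in each of two situations: when $s'/s\to1$, and when $s\to\infty$ with $s'\asymp s$. Let $d(n)\ge0$ be a sequence depending on $k$, and suppose that
\begin{enumerate}
\item[(i)] $\hat d(s)/\E_0\lambda^U$ is a power series in $\lambda$ with non-negative coefficients;
\item[(ii)] $(1+s)\hat d(s)\sim B(s)e^{-\Lambda(\beta)}$ as $\eta\to0$, with $B$ regular.
\end{enumerate}
We claim that, in the tail,
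\begin{equation}\label{rule}
d(t)\sim S(t-k)\,\frac{B(s)\,e^{-I(k,t)}}{\sqrt{2\pi V}} .
\end{equation}
Introduce the tilted probability law $\varpi(n)=\lambda^{n+1}d(n)/\hat d(s)$, with $s$ at the saddle point. By (ii), it suffices to show that $\varpi(t)\sim S(t-k)/\sqrt{2\pi V}$. Passing to subsequences, we may assume that $t-k$ either tends to infinity or is constant. We use the fact that pointwise convergence of moment generating functions on $\mathbb R$ implies convergence in law and of all moments \cite{Curtiss}.

Suppose first that $t-k\to\infty$, so that $V\to\infty$ and $S\to1$. Fix a real $u$ and put $\beta'=\beta-u/\sqrt V$. The corresponding $s'$ satisfies $s'/s-1=O\big((1+s)/(s\sqrt V)\big)$. By \eqref{orders} this is $O(\sqrt\eta)$ for $s\le1$ and $O(V^{-1/2})$ for $s\ge1$, so $s'/s\to1$. Each factor in the expression for $V$ has a bounded logarithmic derivative with respect to $\ln s$. Thus $-\Lambda''\sim V$ between $\beta$ and $\beta'$, and (ii) gives
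\[
\sum_n\varpi(n)\,e^{u(n-t)/\sqrt V}\sim\exp\Big[\Lambda(\beta)-\Lambda(\beta')-\frac{ut}{\sqrt V}\Big]\to e^{u^2/2} .
\]
So $(n-t)/\sqrt V$ is asymptotically standard normal under $\varpi$.

To make this limit local we need an integrable bound on the characteristic function. By \eqref{prod}, \eqref{wkb} and \eqref{diag}, the law of $U$ itself satisfies (ii), with $B=4A\sqrt{\sinh\theta_k}$. Its tilted variance is therefore asymptotic to $V$. By \eqref{prod} this variance equals $\sum_iv_i$, where
\[
v_i=\frac{\lambda x_i}{(1-\lambda x_i)^2}\le\frac{1+s}{s^2}=O(\eta V).
\]
Eventually, then, the positive $v_i$ sum to at least $V/2$, and each is at most $V/8$.

Under $\lambda\to\lambda e^{i\omega}$, the modulus of the $i$th factor in \eqref{prod} is multiplied by $[1+2v_i(1-\cos\omega)]^{-1/2}$. For each of the at most $n_0$ negative eigenvalues this multiplier is at most $2/\delta$. For the others, concavity gives $\ln(1+2v_iy)\ge(8v_i/V)\ln(1+Vy/4)$ when $y\ge0$. The series in (i) cannot increase in modulus. Altogether, for $|\omega|\le\pi$,
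\[
\Big|\sum_n\varpi(n)e^{in\omega}\Big|\le C\Big[1+\frac V4(1-\cos\omega)\Big]^{-2}\le C\Big[1+\frac{V\omega^2}{2\pi^2}\Big]^{-2}.
\]
Fourier inversion and dominated convergence in the variable $\omega\sqrt V$ now give $\varpi(t)\sim1/\sqrt{2\pi V}$.

Suppose instead that $t-k=j\ge1$ is fixed. We have $1-\tau\le4/(sm)$ and $\int_0^kdx/m=o(k)$. Hence $\Lambda'-k\sim k/s$ and $V\sim k/s$, uniformly for $s\ge1$. The saddle point is therefore at $s\sim k/j$, with $V\to j$. Moreover $\Lambda'(\beta-u)-k\to je^u$ locally uniformly in $u$. By (ii),
\[
\sum_n\varpi(n)\,e^{u(n-k)}\sim\exp[\Lambda(\beta)-\Lambda(\beta-u)-ku]\to\exp[j(e^u-1)] .
\]
So $n-k$ is asymptotically Poisson with mean $j$, and $\varpi(t)\to j^je^{-j}/j!=S(j)/\sqrt{2\pi j}$. This completes the proof of \eqref{rule}.

\emph{Application to the position.} For $d(n)=P(k,n)$, condition (i) follows from \eqref{prod}. Condition (ii) is \eqref{wkb}, with $B=m_k(1+s)A(s)/\sqrt{\sinh\theta_k}$, which is regular by \eqref{Alim}. This proves \eqref{main2}.

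Now let $k\to\infty$ with $k=o(t)$, so that $s\to0$, and put $w=sm_k$. Substitute $x=ky$ in \eqref{saddle}. The ratio $m(ky)/m(k)$ tends to $y^\alpha$ uniformly on $[\varepsilon,1]$, and the region $y<\varepsilon$ contributes a fraction $O(\varepsilon)$ of each integral. Hence, uniformly in $w$,
\begin{equation}\label{ab}
t\sim k\,a(w)/s,\qquad V\sim k\,b(w)/s^2 .
\end{equation}
In the tail, insert \eqref{ab} and \eqref{Alim} into \eqref{main2}. Using $2\sinh\theta_k=\sqrt{w(4+w)}$ and $s^{1-\mu/2}k^{-1/2}=(s/k)^{1-\mu}(sk^\alpha)^{\mu/2}$, we obtain \eqref{main1}. Any sequence with $k=o(t)$ has a subsequence in the scaling region or in the tail, so \eqref{main1} is proved in full.

\section{Range of validity of the scaling form}

Take $m=x^\alpha+2$. Split the bracket in \eqref{I} as $F_0(s)+F_1(s)$, where $F_0$ is maximal at $s_0$. With $s$ the true maximiser,
\begin{equation}\label{sandwich}
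F_1(s_0)\le I-F_0(s_0)\le F_1(s).
\end{equation}

Let $k\to\infty$ with $k=o(t^{1/(1+\alpha)})$. By \eqref{sbound} we have $w\to0$, so $\Omega\to1$. Choose $F_0=2\mu\sqrt s\,k^{1+\alpha/2}-ts$. Then $s_0=\mu^2k^{\alpha+2}/t^2$ and $F_0(s_0)=\mu^2k^{\alpha+2}/t$, while \eqref{ab} gives $s\sim s_0$. From $\theta=\sqrt{sm}-(sm)^{3/2}/24+O((sm)^{5/2})$ we find
\[
F_1=\sqrt s\int_0^k\big(\sqrt{x^\alpha+2}-x^{\alpha/2}\big)dx-(1+o(1))\frac{s^{3/2}k^{1+3\alpha/2}}{12(2+3\alpha)}+O(ts^2).
\]
The last term is negligible compared with the second. The first is asymptotic to $2\mu k^2/[(2-\alpha)t]$ if $\alpha<1$. If $\alpha\ge1$ it is $O(k^{1+\alpha}/t)=o(1)$. Equations \eqref{main1} and \eqref{sandwich} now give \eqref{break}.

For $\alpha=1$ and $k\asymp t^{1/2}$, choose instead
\[
F_0=\int_0^k\operatorname{arcosh}\Big(1+\frac{sx}2\Big)dx-ts=\frac2s(\vartheta\cosh\vartheta-\sinh\vartheta)-ts,\qquad sk=2(\cosh\vartheta-1).
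\]
It is stationary when $ts^2=2(\sinh\vartheta-\vartheta)$, which is the equation for $\vartheta$ in Section \ref{sec:sum}. Its maximum is $k[\vartheta\coth^2(\vartheta/2)-2\coth(\vartheta/2)]$. By \eqref{ab}, again $s\sim s_0$. The shift $x\to x+2$ contributes $2\vartheta+o(1)$ to $F_1$. The term $t[s-\ln(1+s)]$ contributes $\sinh\vartheta-\vartheta+o(1)$. This proves \eqref{ld}. In this case $a=2(\sinh\vartheta-\vartheta)/w$ and $b=2a-\tanh(\vartheta/2)$, with $w=2\cosh\vartheta-2$, so the formula is elementary.

\section{Survival probability}

The transform of $Q$ is $\hat Q(k,s)=(1-\psi_k)/s$. Suppose that $k/t^\mu\to z\in(0,\infty)$. By \eqref{cont}, the Laplace transform of $v\mapsto Q(k,\lfloor vt\rfloor)$ tends to $[1-\Psi(zq^\mu)]/q$. This is the transform of $\gamma(\mu,\mu^2z^{\alpha+2}/v)/\Gamma(\mu)$. If $z=0$, the transform of $(t^\mu/k)\,Q(k,\lfloor vt\rfloor)$ tends to $\kappa q^{\mu-1}$. This is the transform of $\mu^{2\mu-1}v^{-\mu}/\Gamma(\mu)$, which matches the small-argument form of $\gamma$. In both cases the functions are monotone in $v$ and the limit is continuous, so the convergence is pointwise. If $k/t^\mu\to\infty$, then $Q\to1$ by monotonicity in $k$. This proves the first part of \eqref{Qres}.

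For the second part, the transform of $d=1-Q$ is
\[
\frac{\psi_k}s=\frac{g_s(0,k)}{s\,g_s(0,0)},\qquad\text{where}\qquad\frac1{s\,g_s(0,0)}=m_0+2\hat Q(1,s)
\]
by \eqref{cf}. The last expression has non-negative coefficients in $\lambda$, so condition (i) holds. By \eqref{spectral}, $g_s(0,0)$ decreases with $s$ while $s\,g_s(0,0)$ increases to $1/m_0$. Hence $s\,g_s(0,0)$ is regular, and \eqref{rule} gives the result. For $k=o(t)$ in the tail it simplifies to $1-Q\sim2\kappa s^{\mu-1}P(k,t)/m_k$.

\section{Distribution of the maximum of the random walk}

The event $M(t)\ge k$ is $T_k\le t$, and the event $M(t)=k$ is $T_k\le t<T_{k+1}$. By \eqref{gf}, their probabilities have the transforms
\[
\frac{g_s(0,k)}{s\,g_s(k,k)}\qquad\text{and}\qquad\frac{g_s(0,k)}{s\,g_s(k,k)}\,(1-r^-_{k+1}) .
\]
Both events require $U\le t$, and by symmetry the side of exit is independent of $U$. The strong Markov property at $U$ therefore gives condition (i). By \eqref{diag}, the ratios of these transforms to $\hat P$ are asymptotic to
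\[
\frac{2\sinh\theta_k}{sm_k}=\coth\frac{\theta_k}2\qquad\text{and}\qquad(1-e^{-\theta_k})\coth\frac{\theta_k}2=1+e^{-\theta_k} .
\]
Both are regular, so \eqref{rule} proves \eqref{Mres}.

The factor $2$ between the two tails noted in \cite{ZAEM} is the limit $\theta_k\to0$. By \eqref{saddle}, this limit applies when $k\ll t^{1/(1+\alpha)}$. Far beyond that scale $\theta_k\to\infty$ and the factor tends to $1$: a walker that has reached such a site is almost certainly still there at time $t$.

Now let $k/t^\mu\to z\in[0,\infty)$. The sequence $h_k=1/\E_0\lambda^{T_k}$ obeys \eqref{sum} with $h_0=1$ and $h_1-h_0=1-\psi_1+sm_0$. By Gronwall's inequality, $h_k\to H(x)$ and $\ell(h_{k+1}-h_k)\to H'(x)$ when $k/\ell\to x$. Here $H''=x^\alpha H$, $H(0)=1$ and $H'(0)=\kappa$. Write
\begin{equation}\label{conv}
\Prob[M(t)=k]=\sum_{n=0}^t\Prob_0[T_k=n]\,R(t-n),\qquad R(n)=\Prob_k[T_{k+1}>n].
\end{equation}
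The variable $T_k/t$ converges in law to a measure $\nu$ with Laplace transform $1/H(zq^\mu)$. Since $\hat R=(1-h_k/h_{k+1})/s$, the transform of $t^\mu R(\lfloor vt\rfloor)$ tends to $q^{\mu-1}(H'/H)(zq^\mu)$. This is $O(q^{-1/2})$ for large $q$, so the limiting measure has no atom at $0$. As $R$ is non-increasing, the limit has a non-increasing density $\rho$, and $t^\mu R(\lfloor vt\rfloor)\to\rho(v)$ at its continuity points.

For $k\ge1$, $\Prob_0[T_k=n+1]$ equals the kernel $p_n(0,k-1)$ of the walk killed at $k$. Split this kernel at time $n'=\lfloor n/2\rfloor$ and use its symmetry. By \eqref{hk} and the convergence just proved, applied at $k-1$,
\[
\Prob_0[T_k=n+1]\le\max_jp_{n'}(0,j)\;\Prob_{k-1}[T_k>n-n']\le C_\varepsilon/t\qquad(n\ge\varepsilon t).
\]
Thus $\nu$ has no atoms for $z>0$. For $z=0$ we have $\nu=\delta_0$ and $\rho(v)=\kappa v^{-\mu}/\Gamma(1-\mu)$ is continuous. The same bound shows that the terms of \eqref{conv} with $t-n\le\varepsilon t$, multiplied by $t^\mu$, contribute $O(\int_0^\varepsilon\rho)$ in the limit. Weak convergence applies to the remaining terms, and so $t^\mu\,\Prob[M(t)=k]\to\mathcal G(z):=(\rho*\nu)(1)$. Repeating the argument at time $vt$ gives
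\begin{equation}\label{Gmax}
\int_0^\infty e^{-qv}\,v^{-\mu}\,\mathcal G(zv^{-\mu})\,dv=q^{\mu-1}\frac{H'(zq^\mu)}{H(zq^\mu)^2},
\end{equation}
which is the continuum result of \cite{ZAEM,Frimpong}. Finally $\mathcal G(z)>0$. Indeed $\rho$ is monotone and has infinite integral, so it is positive everywhere, and $\nu([0,1))>0$ by \eqref{bulk}.

\section{Exact solution for $\alpha=1$}

Let $m=x+2$. As observed in \cite{ZAEM}, the decaying solution of the recurrence is $J_{k+2+2/s}(2/s)$. At the origin we use $J_{n-1}-J_{n+1}=2J'_n$, where the prime differentiates the argument. This gives
\[
g_s(0,k)=\frac{J_{k+2+2/s}(2/s)}{2J'_{2+2/s}(2/s)},\qquad\Theta(k)=\frac2s\Big[\theta\cosh\theta-\sinh\theta\Big]_{\theta_0}^{\theta_k},\qquad\cosh\theta_0=1+s .
\]
As $k\to\infty$ at fixed $s$, we use $J_n(y)\sim(y/2)^n/\Gamma(n+1)$ and Stirling's formula to find
\begin{equation}\label{Aexact}
A(s)=\frac{\sqrt s\,\exp[-(2/s)(\theta_0\cosh\theta_0-\sinh\theta_0)]}{4\sqrt\pi\;J'_{2+2/s}(2/s)} .
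\end{equation}

The continuum operator has a continuous spectrum, but the lattice operator does not, as we saw in Section \ref{sec:def}. Its generating functions can therefore be inverted by summing over poles. For $s=-2/N$ with $N>0$, the decaying solution is $(-1)^kJ_{k+2-N}(N)$. Define $D(N)=J'_{2-N}(N)$ and $Z(N)=J_{2-N}(N)$. Then
\[
g_s(0,k)=\frac{(-1)^{k+1}J_{k+2-N}(N)}{2D(N)},\qquad\psi_k=\frac{(-1)^kJ_{k+2-N}(N)}{Z(N)} .
\]
For $k\ge1$, $\psi_k$ is the $(k,1)$ entry of the Green function of the walk killed at $0$. Both expressions are thus resolvent entries of self-adjoint operators, and have only simple poles. Since $J_n$ shares no positive zero with $J'_n$ or $J_{n+1}$, the positive zeros of $D$ and $Z$ are simple, and each corresponds to an eigenvalue $1-2/N$.

By \eqref{spectral}, the residue of $g_s(0,k)$ at an eigenvalue is $f_n(0)f_n(k)$. Using $ds/dN=2/N^2$, and a dot for the total derivative with respect to $N$, we obtain
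\begin{equation}\label{Pexact}
P(k,t)=(-1)^{k+1}(k+2)\sum_{N>0:\,D(N)=0}\frac{J_{k+2-N}(N)}{N^2\,\dot D(N)}\Big(1-\frac2N\Big)^t .
\end{equation}

Similarly, let $\tilde f_n$ and $\tilde x_n$ be the eigenfunctions and eigenvalues of the killed walk. Then $\Prob_k[T_0=t+1]=\sum_n\tilde f_n(k)\tilde f_n(1)\tilde x_n^t$. The walk is recurrent, so summing over later times gives $Q=\sum_n\tilde f_n(k)\tilde f_n(1)\tilde x_n^t/(1-\tilde x_n)$. That is, for $k\ge1$,
\begin{equation}\label{Qexact}
Q(k,t)=(-1)^k\sum_{N>0:\,Z(N)=0}\frac{J_{k+2-N}(N)}{N\,\dot Z(N)}\Big(1-\frac2N\Big)^t .
\end{equation}
Both series converge absolutely for all $t\ge0$, by the Cauchy--Schwarz inequality. For \eqref{Pexact} we use $\sum_nf_n(k)^2=1/m_k$. For \eqref{Qexact} we use $\sum_n\tilde f_n(k)^2/(1-\tilde x_n)=k$, the killed Green function at $s=0$. Equation \eqref{Qexact} is the inversion left open in \cite{ZAEM}.

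\section{Conclusion}

We have obtained the position distribution, the survival probability and the distribution of the maximum of the sluggish random walk with vanishing relative error at every site, for all $\alpha>0$. For the original model, $\alpha=1$, three lengths emerge. Typical displacements are of order $t^{1/3}$. The continuum position distribution loses its accuracy at $t^{3/7}$, beyond which it underestimates the true probability. At $t^{1/2}$ the leading exponent itself changes, and the maximum and the position cease to be related by a factor of $2$. For this model we have also given exact series valid at all times.

Our estimates are uniform, but we have not given a rate of convergence. It would be interesting to find one, and to allow disorder in the trap depths, where the WKB step would have to be replaced. Higher dimensions pose a different problem, since both the continued fraction and the product formula are special to one dimension.

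\end{document}
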